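\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\per}{per}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Powers of two dividing the number of transversals\\ of a group table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computations have long suggested that the number of transversals in the
Cayley table of a group of even order $n$ is divisible by a high power
of 2. We prove that it is always divisible by $2^{\lceil n/8\rceil}$. A
divisor exponential in $n$ was previously known for groups with a
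normal subgroup of order 2. The phenomenon also extends to non-abelian
groups of odd order. In fact, for every group of order $n$ the number of
transversals is either odd or divisible by $2^{\lceil 2n/27\rceil}$, and
it is odd precisely for the abelian groups of odd order.

Wanless asked whether $2^{n-1}$ is a divisor for every 2-group of order
$n$. We do not decide this, but we obtain the divisor $2^{n-o(n)}$ for
groups with an elementary abelian normal 2-subgroup of rank tending to
infinity. This follows from a bound, valid for all Latin squares and all
primes $p$, which relates the power of $p$ dividing the number of
transversals to the slice rank of the square.

\bigskip\noindent
Keywords: Latin square, transversal, Cayley table, parity, permanent,
group algebra, slice rank

\noindent
AMS Classifications 05B15, 15A15, 20D60
\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{Latin square} of order $n$ is an $n\times n$ array on $n$
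symbols in which no row or column repeats a symbol. A \emph{diagonal} is
a set of $n$ cells that meets every row and every column, and a
\emph{transversal} is a diagonal on which all $n$ symbols occur. The
\emph{Cayley table} of a finite group $G$ is the Latin square with the
symbol $ab$ in row $a$ and column $b$. We write $T(G)$ for its number of
transversals. For a prime $p$, we write $\nu_p(m)$ for the exponent of
the highest power of $p$ dividing $m$, with $\nu_p(0)=\infty$.

Balasubramanian \cite{Bal90} proved that Latin squares of even order
have an even number of transversals. Best and Wanless \cite{BW19} showed
that this number is a multiple of 4 when the order is $2\bmod4$, and
their computations indicate that no further congruence holds for Latin
squares in general. Group tables behave very differently. McKay, McLeod
and Wanless \cite{MMW06} determined $T(G)$ for all groups of order at
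most 23, and for the groups of even order their values contain
surprisingly many factors of 2. For example, $T(G)=2^7\cdot3$ for each
non-cyclic group of order 8. In his survey \cite{Wan11}, Wanless drew
attention to this pattern, which the known divisibility of $T(G)$ by
$|G|$ does not account for. His remarks amount to the following problem.

\begin{problem}\label{p:main}
\leavevmode
\begin{enumerate}
\item[\rm(a)] Explain why $T(G)$ is divisible by a high power of $2$
when $G$ has even order.
\item[\rm(b)] Is $T(G)$ divisible by $2^{n-1}$ whenever $G$ is a
$2$-group of order $n$?
\end{enumerate}
\end{problem}

The strongest result that we know of is a recent theorem of Davis,
Jedwab, Wanless and Wiebe \cite{DJWW26}. They showed that
$\nu_2(T(G))\ge n/2+1$ if $G$ has order $n$ and has a normal subgroup of
order 2. They also verified (b) for the elementary abelian group of
order 32. Their argument projects a transversal to the table of the
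quotient group, so it needs the normal subgroup. For groups without one,
such as the non-abelian simple groups, no divisor exponential in $n$
seems to have been known.

Part (a) is informal. We read it as asking for a lower bound on
$\nu_2(T(G))$ that is linear in $n$ and holds for every group of even
order. In \S\ref{s:even} we settle it in this form, by proving that
$\nu_2(T(G))>n/8$. In \S\ref{s:odd} we find that even order is not
essential. A linear bound holds for all groups except the abelian groups
of odd order, for which $T(G)$ is odd.

We do not settle part (b). However, in \S\ref{s:slice} we raise the
exponent $n/2+1$ to $n-o(n)$ for groups that have an elementary abelian
normal 2-subgroup of large rank. This answers (b) asymptotically for
2-groups of bounded exponent. There is an analogous bound for each odd
prime. In \S\ref{s:diags} we count diagonals on which symbols repeat,
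and identify an obstacle to proving (b) by our methods.

Our approach has features in common with that of Best and Wanless \cite{BW19}, who built on
\cite{AA04,Bal90}. They express the number of transversals as a
coefficient in the permanent or determinant of a matrix of variables,
split that coefficient into a sum, and use linear dependence modulo 2 to
control the summands. They also exploit the symmetry between rows,
columns and symbols. We will split the coefficient in such a way that
each summand involves a matrix with \emph{many} dependences. Associativity
is what provides them.

To set this up, let $G$ be a group of order $n$. For an element $W$ of a
group ring of $G$, let $W_g$ denote the coefficient of $g$ in $W$. Put
\[
X=\sum_{g\in G}x_g\,g\qquad\text{and}\qquad Y=\sum_{g\in G}y_g\,g,
\]
where the $x_g$ and $y_g$ are commuting variables. For any sequence
$s=(s_1,\dots,s_n)$ of elements of $G$, define
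\begin{equation}\label{e:F}
F_s=\prod_{i=1}^n(XY)_{s_i},
\end{equation}
and let $T(G;s)$ be the coefficient of $\prod_gx_gy_g$ in $F_s$. Thus
$T(G;s)$ counts the pairs of orderings $(a_1,\dots,a_n)$ and
$(b_1,\dots,b_n)$ of $G$ for which $a_ib_i=s_i$ for all $i$. If $s$
lists each element of $G$ once then $T(G;s)=T(G)$. Our main bounds hold
for every $s$.

The \emph{permanent} of an $m\times m$ matrix $M=[M_{ij}]$ is
$\per M=\sum_\sigma\prod_iM_{i\sigma(i)}$, summed over all permutations
$\sigma$. Equivalently, it is the coefficient of $w_1\cdots w_m$ in the
product of the linear forms $\sum_jM_{ij}w_j$. The basic observation
used in \cite{BW19} is that a matrix which is singular modulo 2 has even
permanent. We need a quantitative version. The device of expanding a
permanent into terms with repeated rows goes back at least to Valiant
\cite{Val79}.

\begin{lemma}\label{l:per}
Let $\cO$ be a discrete valuation ring of characteristic $0$ with
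maximal ideal $2\cO$ and valuation $\nu$, where $\nu(2)=1$. If $M$ is an
$m\times m$ matrix over $\cO$ whose rank over $\cO/2\cO$ is at most
$\rho$, then $\nu(\per M)\ge(m-\rho)/2$.
\end{lemma}

\begin{proof}
Choose rows $R_1,\dots,R_k$ of $M$, with $k\le\rho$, that span the row
space modulo 2. Each row of $M$ is an $\cO$-linear combination of
$R_1,\dots,R_k$ plus twice a vector over $\cO$. The permanent is linear
in each row, so $\per M$ is an $\cO$-linear combination of terms
$2^{m_0}\per M'$. Here $M'$ is a matrix over $\cO$ consisting of $m_i$
copies of $R_i$ for $1\le i\le k$ and $m_0$ other rows, and
$m_0+m_1+\dots+m_k=m$. Permuting the copies shows that $m_1!\cdots m_k!$
divides $\per M'$. Since $\nu(j!)\ge(j-1)/2$ for all $j\ge0$, each term
has valuation at least $m_0+(m-m_0-k)/2\ge(m-\rho)/2$.
\end{proof}

We will apply Lemma~\ref{l:per} to matrices of polynomials. Suppose that
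$\cO$ is as in the lemma, with residue field $\F$. A polynomial ring
over $\cO$, localised at the prime ideal generated by 2, again satisfies
the hypotheses. Its residue field is a field of rational functions over
$\F$, and the valuation of a polynomial is the least valuation of its
coefficients. Hence, if an $m\times m$ matrix of polynomials has rank at
most $\rho$ over that field of rational functions, then every
coefficient of its permanent has valuation at least $(m-\rho)/2$.

\section{Groups of even order}\label{s:even}

We begin with a rank calculation that will also serve in
\S\ref{s:odd}. Call an element $\sum_{g\in A}p_g\,g$ \emph{generic} if
$A$ is a subset of $G$ containing the identity and the $p_g$ are distinct
variables.

\begin{lemma}\label{l:rank}
Let $\F$ be a field and let $\alpha,\beta\in\F G$. Let $P$ and $Q$ be
generic, and let $K$ be the field of rational functions over $\F$ in
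their variables. Then the $K$-linear map
\[
(U,V)\longmapsto U\alpha Q+P\beta V
\]
from $KG\times KG$ to $KG$ has rank $\dim_\F(\F G\alpha+\beta\,\F G)$.
\end{lemma}

\begin{proof}
The determinant of multiplication by $P$ is a polynomial that takes the
value 1 when $P$ is specialised to the identity. So $P$ is a unit of
$KG$, and likewise so is $Q$. It follows that the image of the map is
\[
KG\alpha Q+P\beta KG=P\,(KG\alpha+\beta KG)\,Q.
\]
This has the same dimension as $KG\alpha+\beta KG$, and extending the
field does not change that dimension.
\end{proof}

We also need to track coefficients through a change of variables.

\begin{lemma}\label{l:change}
Let $f(p,u)$ be a polynomial over a commutative ring. The coefficient of
$xx'$ in $f(x+x',x')$ equals the coefficient of $pu$ in $f$ plus twice
the coefficient of $p^2$ in $f$.
\end{lemma}

\begin{proof}
Only monomials of degree 2 contribute. The coefficients of $xx'$ in
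$(x+x')x'$, $(x+x')^2$ and $(x')^2$ are 1, 2 and 0, respectively.
\end{proof}

We can now prove our first main result. As usual, $C_G(t)$ denotes the
centraliser of $t$ in $G$.

\begin{theorem}\label{t:even}
Let $G$ be a group of order $n$ and let $t\in G$ have order $2$. Then
for every $s\in G^n$,
\[
\nu_2\big(T(G;s)\big)\ge\frac{n+|C_G(t)|}{8}.
\]
\end{theorem}

\begin{proof}
Partition $G$ into the pairs $\{a,at\}$, and let $A$ be a set of
representatives for these pairs. Similarly, let $B$ be a set of
representatives for the pairs $\{b,tb\}$. Choose both sets to contain
the identity. For $a\in A$ and $b\in B$, change variables to
\[
p_a=x_a+x_{at},\qquad u_a=x_{at},\qquad
q_b=y_b+y_{tb},\qquad v_b=y_{tb}.
\]
We call the $p_a$ and $q_b$ \emph{outer} variables, and the $u_a$ and
$v_b$ \emph{inner} variables. They form $n$ \emph{couples}, namely the
$(p_a,u_a)$ and the $(q_b,v_b)$. Put $\alpha=t-1$ and
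\[
P=\sum_{a\in A}p_a\,a,\qquad U=\sum_{a\in A}u_a\,a,\qquad
Q=\sum_{b\in B}q_b\,b,\qquad V=\sum_{b\in B}v_b\,b.
\]
Then $X=P+U\alpha$ and $Y=Q+\alpha V$. Since $\alpha^2=-2\alpha$, we have
\begin{equation}\label{e:three}
XY=PQ+(U\alpha Q+P\alpha V)-2U\alpha V.
\end{equation}
The three summands have degrees 0, 1 and 2 in the inner variables.

Regard $(U\alpha Q+P\alpha V)_{s_i}$ as a linear form in the inner
variables, and let $\Phi$ be the $n\times n$ matrix whose $i$th row lists
its coefficients. The entries of $\Phi$ are integer polynomials in the
outer variables. By Lemma~\ref{l:rank}, the rank of $\Phi$ modulo 2 is
at most
\[
\rho=\dim(\F_2G\alpha+\alpha\,\F_2G).
\]
The space $\F_2G\alpha$ consists of the elements whose coefficients are
constant on each pair $\{g,gt\}$, and $\alpha\,\F_2G$ consists of those
whose coefficients are constant on each pair $\{g,tg\}$. Each space has
dimension $n/2$. The dimension of their intersection is the number of
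double cosets $\{g,gt,tg,tgt\}$. Such a double coset has size 2 if
$g\in C_G(t)$ and size 4 otherwise. Therefore
\begin{equation}\label{e:corank}
n-\rho=\frac{|C_G(t)|}2+\frac{n-|C_G(t)|}4=\frac{n+|C_G(t)|}4.
\end{equation}

For a set $S$ of couples, let $\mu_S$ be the monomial that contains the
square of the outer variable of each couple in $S$, and the product of
the two variables of each couple not in $S$. Let $c_S$ be the coefficient
of $\mu_S$ when $F_s$ is written in the new variables. Applying
Lemma~\ref{l:change} to each couple gives
\begin{equation}\label{e:sumS}
T(G;s)=\sum_S2^{|S|}c_S.
\end{equation}

Fix $S$. Substitute \eqref{e:three} into \eqref{e:F} and expand, by
choosing one of the three summands in each of the $n$ factors. Consider
a term in which the second summand is chosen $m$ times and the third is
chosen $j$ times. Comparing degrees in the inner variables shows that it
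can contribute to $c_S$ only if
\[
m+2j=n-|S|.
\]
Now multiply out the factors that come from the first and third
summands. The term becomes a sum of integer multiples of expressions
\[
2^j\cdot(\text{a monomial})\cdot
(\text{a product of the linear forms given by $m$ rows of }\Phi).
\]
No inner variable is repeated in $\mu_S$. So the contribution of such an
expression to $c_S$ is either zero or $2^j$ times a coefficient of the
permanent of an $m\times m$ submatrix of $\Phi$. By Lemma~\ref{l:per},
\[
\nu_2(c_S)\ge\min\Big\{j+\frac{m-\rho}2\ :\ m+2j=n-|S|\Big\}
=\frac{n-|S|-\rho}2.
\]
Hence every summand in \eqref{e:sumS} has valuation at least
$(n-\rho)/2$. The result follows from \eqref{e:corank}.
\end{proof}

Every group of even order has an element of order 2, so we have the
following solution to Problem~\ref{p:main}(a).

\begin{coro}\label{c:even}
If $G$ is a group of even order $n$ then $T(G)$ is divisible by
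$2^{\lfloor n/8\rfloor+1}$.
\end{coro}

For example, the simple group $\mathrm{PSL}(2,11)$ has order 660, and
its involutions have centralisers of order 12. Although its Sylow
2-subgroups only have order 4, its number of transversals is divisible
by $2^{84}$.

\section{Groups of odd order}\label{s:odd}

For groups of odd order we use an idempotent in place of the element
$t-1$. The rank then drops because the idempotent need not be central.
We write $k(G)$ for the number of conjugacy classes of $G$.

We recall some standard representation theory (see
\cite[\S15.5]{Ser77}). Suppose that $G$ has odd order $n$, and that $\F$
is a field of characteristic 2 containing a primitive $n$th root of
unity. Then
\begin{equation}\label{e:wedd}
\F G\cong\prod_{i=1}^{k(G)}M_{d_i}(\F),
\end{equation}
where the $d_i$ are the degrees of the irreducible complex characters of
$G$. Each $d_i$ divides $n$, and so is odd. Also $\sum_id_i^2=n$.

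\begin{theorem}\label{t:odd}
Let $G$ be a group of odd order $n$. Then for every $s\in G^n$,
\[
\nu_2\big(T(G;s)\big)\ge\frac{n-k(G)}{8}.
\]
\end{theorem}

\begin{proof}
Let $\zeta$ be a primitive complex $n$th root of unity, and let $\cO$ be
the localisation of $\Z[\zeta]$ at a prime ideal containing 2. As $n$ is
odd, 2 is unramified. Thus $\cO$ satisfies the hypotheses of
Lemma~\ref{l:per}, and \eqref{e:wedd} holds for its residue field $\F$.
Let $e\in\F G$ be an idempotent whose $i$th component has rank
$(d_i-1)/2$, for each $i$. Let $\varepsilon\in\cO G$ be any element that
reduces to $e$.

Introduce new variables $u_g$ and $v_g$ for $g\in G$, and put
$U=\sum_gu_g\,g$ and $V=\sum_gv_g\,g$. Define
\[
\widetilde F=\prod_{i=1}^n
\big(U\varepsilon Y+X(1-\varepsilon)V\big)_{s_i}.
\]
Setting $u_g=x_g$ and $v_g=y_g$ for all $g$ turns $\widetilde F$ into
$F_s$. Hence $T(G;s)$ is the sum, over all subsets $A,B\subseteq G$, of
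the coefficient in $\widetilde F$ of
\begin{equation}\label{e:mono}
\prod_{a\in A}u_a\prod_{b\in B}v_b\prod_{a\notin A}x_a
\prod_{b\notin B}y_b.
\end{equation}

Now $\widetilde F$ is a product of $n$ linear forms in the $u_g$ and
$v_g$. Let $\Phi$ be the $n\times2n$ matrix of their coefficients, which
are polynomials in the $x_g$ and $y_g$. The coefficient of
\eqref{e:mono} is zero unless $|A|+|B|=n$. In that case it is a
coefficient of the permanent of an $n\times n$ submatrix of $\Phi$.

Write $R=\F G$. By Lemma~\ref{l:rank}, the rank of $\Phi$ modulo 2 is at
most $\rho=\dim\big(Re+(1-e)R\big)$. Since
$R=\big(Re+(1-e)R\big)\oplus eR(1-e)$, we have
\[
n-\rho=\dim eR(1-e)=\sum_{i=1}^{k(G)}\frac{d_i-1}2\cdot\frac{d_i+1}2
=\frac{n-k(G)}4.
\]
The result now follows from Lemma~\ref{l:per}.
\end{proof}

The rank drop in this proof is, block by block, the one which gives
$d\times d$ matrix multiplication a geometric rank of
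$\lceil3d^2/4\rceil$ in the work of Kopparty, Moshkovitz and Zuiddam
\cite{KMZ23}.

Combining Theorems~\ref{t:even} and~\ref{t:odd} gives a dichotomy for
all finite groups. The first alternative was already observed in
\cite{MMW06}.

\begin{theorem}\label{t:dichotomy}
Let $G$ be a group of order $n$. If $G$ is abelian and $n$ is odd, then
$T(G)$ is odd. Otherwise, $T(G)$ is divisible by
$2^{\lceil2n/27\rceil}$.
\end{theorem}

\begin{proof}
If $G$ is abelian then transposition acts on the transversals of its
table. The cells $(a,b)$ and $(b,a)$ hold the same symbol, so only the
main diagonal can be a fixed transversal. When $n$ is odd the main
diagonal is a transversal, and hence $T(G)$ is odd.

If $n$ is even then Corollary~\ref{c:even} applies. So suppose that $n$
is odd and $G$ is not abelian. The commutator subgroup has order at
least 3, so at most $n/3$ of the $d_i$ are equal to 1. The others are at
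least 3. Therefore
\[
n-k(G)=\sum_{d_i\ge3}(d_i^2-1)\ge\frac89\sum_{d_i\ge3}d_i^2
\ge\frac89\cdot\frac{2n}3=\frac{16n}{27},
\]
and Theorem~\ref{t:odd} completes the proof.
\end{proof}

\section{Groups with an elementary abelian normal subgroup}
\label{s:slice}

So far we have found dependences among the variables for the rows and
columns. To approach the exponent in Problem~\ref{p:main}(b), we let the
symbols play an equal part. In this section $p$ is any prime.

Let $\tau$ be a trilinear form with integer coefficients in three
families $x$, $y$ and $z$, each of $n$ variables. Define $T(\tau)$ to be
the coefficient of the product of all $3n$ variables in $\tau^n/n!$. If
$\tau$ is the sum of the monomials $x_ay_bz_c$ over the (row, column,
symbol) triples $(a,b,c)$ of a Latin square, then $T(\tau)$ is the number
of transversals of that square. Also,
\begin{equation}\label{e:taus}
T(G;s)=T(\tau_s),\qquad\text{where }\ \tau_s=\sum_{i=1}^nz_i\,(XY)_{s_i}.
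\end{equation}

A \emph{slice} is the product of a linear form in one family with a
bilinear form in the other two. The \emph{slice rank} of $\tau$ modulo
$p$ is the least number of slices whose sum is congruent to $\tau$
modulo $p$. This notion is due to Tao \cite{Tao16}.

We need an estimate for factorials that is sharper than the one used in
Lemma~\ref{l:per}.

\begin{lemma}\label{l:fact}
For every integer $m\ge0$ we have $\nu_p(m!)\ge m/(p-1)-\log_p(m+1)$.
\end{lemma}

\begin{proof}
Write the sum of the base $p$ digits of $m$ as $(p-1)j+c$, where
$0\le c<p-1$. Legendre's formula gives $\nu_p(m!)=m/(p-1)-j-c/(p-1)$.
The least integer with this digit sum is $(c+1)p^j-1$. So
$\log_p(m+1)\ge j+\log_p(c+1)\ge j+c/(p-1)$, by concavity of the
logarithm.
\end{proof}

\begin{theorem}\label{t:slice}
Let $h>0$. If the slice rank of $\tau$ modulo $p$ is at most $h$, then
\[
\nu_p\big(T(\tau)\big)\ge\frac n{p-1}-h\log_p\Big(1+\frac nh\Big).
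\]
\end{theorem}

\begin{proof}
We work in the ring $\Lambda$ of integer polynomials modulo the squares
of all variables, which has the squarefree monomials as a $\Z$-basis. If
$f\in\Lambda$ has no constant term then $f^m\in m!\,\Lambda$ for all
$m$. This is because each term of $f$ has square zero, while each
product of $m$ different terms arises $m!$ times.

Write $\tau=pf_0+\ell_1f_1+\dots+\ell_kf_k$, where $k\le h$, the
$\ell_if_i$ are integer slices with linear factors $\ell_i$, and $f_0$
is an integer trilinear form. In $\Lambda\otimes\Q$ we have
\[
\frac{\tau^n}{n!}=\sum_{m_0+\dots+m_k=n}p^{m_0}\,
\prod_{i=1}^k\ell_i^{m_i}\,\prod_{i=0}^k\frac{f_i^{m_i}}{m_i!}.
\]
The last product lies in $\Lambda$, and $\ell_i^{m_i}\in m_i!\,\Lambda$.
So each summand is divisible in $\Lambda$ by $p^{m_0}m_1!\cdots m_k!$.
By Lemma~\ref{l:fact}, the $p$-adic valuation of this number is at least
\[
\frac n{p-1}-\sum_{i=1}^k\log_p(m_i+1).
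\]
If $k=0$ we are done. Otherwise, concavity bounds the sum by
$k\log_p(1+n/k)$, which is an increasing function of $k$.
\end{proof}

The next lemma is an instance of the polynomial method of Croot, Lev and
Pach \cite{CLP17} and Ellenberg and Gijswijt \cite{EG17}. The passage
from a normal subgroup to the whole group is due to Blasiak, Church,
Cohn, Grochow and Umans \cite{BCCGU17}. We include the short proof.

\begin{lemma}\label{l:normal}
Let $G$ be a group of order $n$ with a normal subgroup $N\cong\Z_p^r$.
For every $s\in G^n$, the slice rank of $\tau_s$ modulo $p$ is at most
$3ne^{-r/18}$.
\end{lemma}

\begin{proof}
It suffices to treat the form $\tau=\sum_{a,b\in G}x_ay_bz_{ab}$. Indeed,
$\tau_s$ arises from $\tau$ by replacing each $z_g$ with the sum of the
$z_i$ for which $s_i=g$, and this substitution takes slices to slices.

Identify $N$ with $\F_p^r$ and fix representatives for its cosets. Write
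each $g\in G$ as $\xi(g)\bar g$, where $\xi(g)\in N$ and $\bar g$ is the
representative of $Ng$. Fix cosets $C_1$ and $C_2$, and let
$C_3=C_1C_2$. For $a\in C_1$ and $b\in C_2$ we have, in additive
notation,
\[
\xi(ab)=\xi(a)+\phi\big(\xi(b)\big)+\xi(\bar a\bar b),
\]
where $\phi$ is the linear map induced on $N$ by conjugation by $\bar a$.
Thus, on $C_1\times C_2\times C_3$, the condition $ab=c$ is a system of
$r$ affine equations $\lambda_1=\dots=\lambda_r=0$ in the coordinates of
$\xi(a)$, $\xi(b)$ and $\xi(c)$. Its indicator function over $\F_p$ is
$\prod_j(1-\lambda_j^{p-1})$.

Expand this polynomial and reduce all exponents below $p$. Each resulting
monomial has total degree at most $(p-1)r$, so it has degree at most
$(p-1)r/3$ in the coordinates of one of $\xi(a)$, $\xi(b)$ and $\xi(c)$.
Let $\Gamma$ be the set of $\gamma\in\{0,\dots,p-1\}^r$ with
$\sum_j\gamma_j\le(p-1)r/3$. Summing over $C_1$ and $C_2$, we see that
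$\tau$ is congruent to a sum of slices whose linear factors have the form
\[
\sum_{g\in C}\xi(g)^\gamma x_g,\qquad
\sum_{g\in C}\xi(g)^\gamma y_g\qquad\text{or}\qquad
\sum_{g\in C}\xi(g)^\gamma z_g,
\]
where $C$ is a coset of $N$ and $\gamma\in\Gamma$. Slices with the same
linear factor can be merged, which leaves at most $3|\Gamma|n/p^r$ of
them.

Finally, choose $\gamma$ uniformly from $\{0,\dots,p-1\}^r$. The
variables $\gamma_j/(p-1)$ are independent, lie in $[0,1]$ and have mean
$1/2$. By Hoeffding's inequality \cite{Hoe63}, their sum is at most
$r/2-r/6$ with probability at most $e^{-2(r/6)^2/r}=e^{-r/18}$. Hence
$|\Gamma|\le p^re^{-r/18}$.
\end{proof}

This brings us to our last main result.

\begin{theorem}\label{t:normal}
Let $G$ be a group of order $n$ with a normal subgroup isomorphic to
$\Z_p^r$. Then for every $s\in G^n$,
\[
\nu_p\big(T(G;s)\big)\ge\frac n{p-1}-\Big(3+\frac r4\Big)e^{-r/18}\,n.
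\]
\end{theorem}

\begin{proof}
By \eqref{e:taus} and Lemma~\ref{l:normal}, we may apply
Theorem~\ref{t:slice} with $h=3ne^{-r/18}$. It remains to note that
$\log_p(1+n/h)\le\log_2(2e^{r/18})\le1+r/12$.
\end{proof}

\begin{coro}\label{c:bounded}
If $G$ ranges over $2$-groups of bounded exponent and $n=|G|\to\infty$,
then $\nu_2(T(G))\ge n-o(n)$. If $G$ is an elementary abelian $2$-group
then $\nu_2(T(G))\ge n-O(n^{0.92})$.
\end{coro}

\begin{proof}
Let $A$ be a maximal abelian normal subgroup of the 2-group $G$. Such a
subgroup is its own centraliser, so $G/A$ embeds in the automorphism
group of $A$. Hence $|A|\to\infty$. As the exponent is bounded, the rank
$r$ of $A$ also tends to infinity. The elements of $A$ of order at most
2 form a normal subgroup of $G$ isomorphic to $\Z_2^r$, and
Theorem~\ref{t:normal} gives the first claim. For the second claim we
have $n=2^r$, and $1/(18\ln2)>0.08$.
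\end{proof}

\section{Diagonals with repeated symbols}\label{s:diags}

We now make use of the freedom to choose $s$. Let $D(s)$ be the number
of diagonals of the table of $G$ whose multiset of symbols agrees with
$s$. If each $g\in G$ occurs $m_g$ times in $s$, then
\begin{equation}\label{e:diag}
T(G;s)=D(s)\prod_{g\in G}m_g!.
\end{equation}
Following \cite{AA04,BW19}, let $E_m$ be the number of diagonals that
carry exactly $m$ different symbols. The next result has content even
for groups with no transversals, such as the cyclic groups of even order.

\begin{coro}
For the Cayley table of a group of even order $n$, and $1\le m\le n$, we
have $\nu_2(E_m)>n/8-(n-m)$.
\end{coro}

\begin{proof}
We have $\nu_2(j!)\le j-1$ for $j\ge1$. So if $s$ contains exactly $m$
different symbols, the product in \eqref{e:diag} has valuation at most
$n-m$. Apply Theorem~\ref{t:even} and sum over all such multisets.
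\end{proof}

If $s$ is constant then $T(G;s)=n!$, and $\nu_p(n!)<n/(p-1)$. So the
main term in Theorem~\ref{t:normal} cannot be improved for general $s$.
For a 2-group we have $\nu_2(n!)=n-1$, which is exactly the exponent in
Problem~\ref{p:main}(b). It is therefore tempting to try to prove that
$2^{n-1}$ divides $T(G;s)$ for every $s$. We finish by showing that this
is false.

\begin{theorem}\label{t:example}
Let $G=\Z_2^r$, where $r\ge8$, and let $n=2^r$. There is a sequence
$s\in G^n$ for which $\nu_2(T(G;s))=n-2$.
\end{theorem}

\begin{proof}
We write $G$ additively. Take linearly independent elements
$a_1,a_2,b_1,\dots,b_6$, and put
\[
A=\{a_1,a_2,a_1+a_2\},\qquad B=\{b_1,\dots,b_6,b_1+\dots+b_6\}.
\]
Let $s$ consist of the ten elements of $A\cup B$ and $n-10$ zeros. Then
$D(s)$ counts the permutations $\sigma$ of $G$ that move exactly ten
points, and for which the \emph{steps} $g+\sigma(g)$ at those points are
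the elements of $A\cup B$. The steps around any cycle sum to zero, and
the only non-empty subsets of $A\cup B$ with zero sum are $A$, $B$ and
$A\cup B$. So, apart from fixed points, $\sigma$ consists of either a
10-cycle, or a 3-cycle and a 7-cycle.

A 10-cycle is determined by a cyclic order of the ten steps and the
point at which the step $a_1$ is taken. The ten points visited are
distinct unless the elements of $A$ are consecutive in the cyclic order.
Hence there are $n(9!-3!\,7!)$ permutations of the first kind.

There are $2n$ cycles with step set $A$ and $6!\,n$ cycles with step set
$B$. Through any given point there pass $3!$ of the former and $7!$ of
the latter. Two cycles of different types share at most one point,
because $A$ and $B$ span subspaces that intersect trivially. Hence there
are $2\cdot6!\,n^2-3!\,7!\,n$ permutations of the second kind. In total,
\[
D(s)=n\,(1440n+9!-2\cdot3!\,7!)=n\,(1440n+2^6\cdot4725),
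\]
so $\nu_2(D(s))=r+6$. Also
$\nu_2\big((n-10)!\big)=\nu_2(n!)-r-\nu_2(9!)=n-r-8$. The result follows
from \eqref{e:diag}.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

We have shown that the number of transversals of a group table is
divisible by a power of 2 that is exponential in the order, unless the
group is abelian of odd order. Since $T(G)\le n!$, the exponent cannot
exceed $n\log_2n$ when transversals exist. Our bounds are thus within a
logarithmic factor of the truth, but we have no reason to believe that
the constants $1/8$ and $2/27$ are best possible. It would be
interesting to know whether $\nu_2(T(G))\ge n/2$ for all groups of even
order.

Problem~\ref{p:main}(b) remains open. By Theorem~\ref{t:example}, a
positive answer would have to use the fact that the symbols on a
transversal are distinct, which none of our lower bounds does. For groups
with a normal subgroup of order 2, we improve on the bound $n/2+1$ of
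\cite{DJWW26} only when there is also an elementary abelian normal
2-subgroup of large rank. The dihedral 2-groups and the groups
$\Z_2\times\Z_{2^r}$ are therefore natural places to look for either a
new argument or a counterexample.

\end{document}
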